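# Optimal fusion of distinguishable photons beyond the detector jitter limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fusion gates build large entangled states from photons emitted by separate sources, and they lose fidelity when those sources are detuned. Fast detection repairs part of the damage, but leaves an error set by the detuning and the detector jitter. Here, we show theoretically that this error can be removed without tuning the sources or modulating the interfering photons. Fixed spectrometers and one feed-forward operation bring the fusion fidelity of cavity photons arbitrarily close to one, at any detuning and any jitter. We find the success probability in closed form and prove that, as the error vanishes, no static passive circuit without ancillary photons can exceed it. For ring resonators detuned by 6.8 GHz, where temporal filtering gave a measured fidelity of 0.875, the ideal gate reaches unit fidelity with probability 0.102 and keeps more events. We also determine the entire optimal trade-off between fidelity and success probability for detectors without timing resolution.

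## Introduction

Photonic quantum computers and repeaters rely on fusion gates between photons from many sources [1,2]. Cavity sources are bright and compact, but their resonances differ after fabrication. Recording photon arrival times turns a detuning into a known phase [3], which can be corrected by feed-forward [4]. Yard *et al.* [5] brought time-resolved interference to integrated micro-ring resonators (MRRs). At a detuning of 6.8 GHz they inferred a fusion fidelity of 0.875 within a 20 ps coincidence window. Detector resolution limits this approach [5,6]. Other remedies modulate the photons in time [7,8], or scatter probe light from the emitters [9].

Here, we determine how well detuned photons can be fused with passive optics and imperfect detectors. Our gate combines two known ideas. The first is frequency-resolved interference [10,11], which has been used to swap entanglement between identical multimode sources [12]. The second is that a known amplitude imbalance can be repaired probabilistically [13]. Campbell *et al.* [14] developed this for cavities with unequal decay rates and ideal timing, and noted that it applies to any monitored mismatch.

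Our contribution is the exact performance of this gate and the proof of its optimality. For identical photons, fusion without ancillas succeeds with probability at most 1/2 [15]. Üstün and Gullans [16] recently proved a qudit version of this bound that allows probabilistic local corrections. We find the quantity that replaces 1/2 for arbitrary pure spectra and any non-zero jitter. To our knowledge it was not previously known.

## Fusion theory with finite timing resolution

Sources $A$ and $B$ each supply a dual-rail photon that is maximally entangled with a partner qubit. Photon $j$ has a known, pure spectral amplitude $\phi_j(\omega)$ on both rails, and spectrum $p_j=|\phi_j|^2$. For a cavity source,

$$\phi_j(\omega)=\frac{\sqrt{\Gamma_j/2\pi}}{\Gamma_j/2-i(\omega-\omega_j)},\tag{1}$$

and we write $\Delta=\omega_B-\omega_A$ and $\Gamma=\min(\Gamma_A,\Gamma_B)$.

A *passive protocol* has three steps.

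1. The photons cross a time-independent linear circuit with any number of vacuum inputs. Its unitary transfer matrix $T(\omega)$ is arbitrary, so filters, cavities, delays and dispersion are all allowed.
2. Each photon's output port and arrival time are recorded. The times carry independent Gaussian errors of standard deviation $\sigma$, and $\sigma=\infty$ denotes no timing information.
3. Depending on this record, the partners undergo local operations with classical communication, and are accepted or rejected.

The acceptance probability is $P$. The mean fidelity of accepted states with $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$ is $F=1-\epsilon$.

Our results involve the two exchange amplitudes

$$u=\phi_A(\omega_1)\phi_B(\omega_2),\qquad v=\phi_B(\omega_1)\phi_A(\omega_2).$$

Let $M$ and $m$ be the larger and smaller of $|u|$ and $|v|$, and define

$$Y[p_A,p_B]=\iint m^2\,d\omega_1d\omega_2 .\tag{2}$$

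All derivations are given in the Supplementary Material.

## Proposed setup

We use the standard type-II circuit [1]. One balanced beam splitter mixes rail 0 of $A$ with rail 1 of $B$, and a second mixes the other two rails. Each output enters a spectrometer. Suppose one photon is found behind each beam splitter, at frequencies $\omega_1$ and $\omega_2$. After a known sign is removed, the four such click patterns together leave the partners in the unnormalised state

$$\tfrac12\left(u|00\rangle+v|11\rangle\right).\tag{3}$$

This state is pure and known. We apply $K=\mathrm{diag}(m/u,m/v)$ to one partner, which for a photon requires a phase shifter and a variable tap. The result is $|\Phi\rangle$, with total probability $Y/2$.

A click at the tap reveals both qubits in the computational basis, just as an ordinary fusion failure does. To fuse general resource states, one input is given a companion through the encoding $|i\rangle\to|ii\rangle$. The companion receives $K$ and is then measured in the $X$ basis.

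The optics before the detectors is the same for every pair of sources. The spectra enter only through the look-up table for $K$.

## Frequency-resolved fusion of detuned photons

For the photons of Eq. (1),

$$Y=\frac4{\pi^2}\int_\ell^\infty\frac{x\,dx}{\sinh x},\qquad \sinh^2\frac\ell2=\frac{\Delta^2+(\Gamma_A-\Gamma_B)^2/4}{\Gamma_A\Gamma_B},\tag{4}$$

which is positive at every detuning. If each spectrometer is a bank of contiguous channels of width $\delta$, then

$$F\ge1-\frac{\delta^2}{\Gamma^2},\qquad P\ge\frac Y2\left(1-\frac{2\delta}{\Gamma}\right).\tag{5}$$

The fidelity bound holds for every accepted event and contains neither the detuning nor the jitter. Errors $\eta_A,\eta_B$ in the assumed resonance positions replace $\delta$ by $\delta+|\eta_A|+|\eta_B|$. The resonances must therefore be known, but need not be aligned.

Table I evaluates these expressions for the MRRs of Ref. [5].

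| Method | $F$ | $P$ |
|---|---|---|
| No resolution in time or frequency | 0.619 | 0.5 |
| 20 ps coincidence window [5] | 0.875 (measured) | $\le0.06$ |
| Filters tailored to pass $\min(p_A,p_B)$ | 1 | 0.053 |
| This gate, $\delta=\Gamma/10$ | $\ge0.99$ | $\ge0.081$ |
| This gate, $\delta=\Gamma/50$ | $\ge0.9996$ | $\ge0.097$ |
| This gate, $\delta\to0$ | 1 | 0.102 |

*Table I. Fusion with $\Delta/2\pi=6.8$ GHz, equal linewidths $\Gamma/2\pi=3.8$ GHz and $\sigma=32.7$ ps. All entries except the measured fidelity are calculated for pure, lossless Lorentzian photons.*

The gain over temporal filtering is qualitative. With equal linewidths, $\Delta\ne0$ and $\sigma>0$, the success probability of the plain time-resolved gate tends to zero as $\epsilon\to0$, whatever windows and local corrections are used.

The channel banks can be replaced by four detectors, each preceded by group-delay dispersion $D$. Let $\tau_j$ be the root-mean-square duration of photon $j$ about a common time origin. For equal linewidths we can take $\tau_j=1/\Gamma$. Then

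$$\epsilon\le\frac{\sigma^2(\tau_A^2+\tau_B^2)}{D^2\,Y_D},\tag{6}$$

where $Y_D$ is Eq. (2) evaluated on the dispersed arrival-time densities. As $D\to\infty$, $Y_D\to Y$ and $P\to Y/2$. Taking $Y_D\approx Y$ as an estimate, the detectors of Ref. [5] would need a group delay of about 1 ns per linewidth for $\epsilon\le0.01$.

This version can also exploit fast detectors. Advancing photon $B$ by $D\Omega$ gives, as $D\to\infty$,

$$F=\tfrac12\left(1+e^{-\Omega^2\sigma^2}\right),\qquad P=\tfrac12\,Y\big|_{\Delta\to\Delta-\Omega}.\tag{7}$$

Timing then handles a part $\Omega$ of the detuning, and spectral resolution handles the rest.

## Optimality among passive circuits

Let $P_{\max}(\epsilon,\sigma)$ be the supremum of $P$ over passive protocols with infidelity at most $\epsilon$. Our main result is that, for arbitrary pure spectra and every $0<\sigma\le\infty$,

$$\boxed{\ \lim_{\epsilon\to0}P_{\max}(\epsilon,\sigma)=\frac12\iint\min\{p_A(\omega_1)p_B(\omega_2),\,p_B(\omega_1)p_A(\omega_2)\}\,d\omega_1d\omega_2=\frac Y2 .\ }\tag{8}$$

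The source-independent gate is therefore optimal even among circuits designed for one particular pair of sources. The limit does not depend on $\sigma$, although perfect timing would give $P=1/2$ for equal linewidths. Faster detectors help at finite error, as in Eq. (7), but cannot change the limiting rate.

We can also trade fidelity for rate. For $1\le\kappa\le\infty$, let $K$ remove the phases in Eq. (3) and reduce $M$ only as far as $M_\kappa=\min(M,\kappa m)$, with $M_\infty=M$. This gives

$$P_\kappa=\frac14\iint(M_\kappa^2+m^2),\qquad P_\kappa\epsilon_\kappa=\frac18\iint(M_\kappa-m)^2 .\tag{9}$$

Let $q_j$ be $p_j$ convolved with a Gaussian of standard deviation $1/(2\sigma)$. For every $1<\kappa\le\infty$, every passive protocol obeys

$$P(1-c\epsilon)\le P_\kappa(1-c\epsilon_\kappa)\big|_{p\to q},\qquad c=\frac{2\kappa}{\kappa-1}.\tag{10}$$

The right-hand side is positive whenever $q_A$ and $q_B$ overlap. Without timing information $q_j=p_j$, so no protocol can improve one of $P_\kappa$ and $\epsilon_\kappa$ without worsening the other. Equation (9) is then the exact optimal trade-off over $Y/2\le P\le1/2$.

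At $P=1/2$ the optimal fidelity is $(1+V)/2$, with $V=(\int\sqrt{p_Ap_B})^2$. This is the spectral counterpart of a fidelity obtained in Ref. [14]. For Table I it raises the two-photon coherence from 0.238 to 0.458 without discarding any event.

Equation (10) is also tight at $P=1/2$, for every $\sigma$, for Gaussian photons that differ only in carrier frequency. In that case it proves that time-resolved detection with phase feed-forward is optimal.

## Boson sampling with dispersed photons

Dispersion also suppresses jitter in $N$-photon interference. Let the photons enter separate ports of a frequency-independent interferometer, with dispersion $D$ at each output. With ideal detectors, clicks at ports $k_i$ and times $t_i$ have density $|\mathrm{Perm}\,\Lambda|^2$. Here $\Lambda_{ij}$ is $T_{k_ij}$ times the dispersed amplitude of photon $j$ at $t_i$ [5,10]. The total variation distance between this distribution and the one recorded with jitter satisfies

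$$\mathrm{TV}\le\frac\sigma D\Big(\sum_j\tau_j^2\Big)^{1/2}.\tag{11}$$

Dispersion growing as $\sqrt N$ thus keeps this distance fixed, regardless of the detunings. We make no claim about the hardness of sampling from this distribution.

## Discussion

We have shown that passive optics can convert a known spectral mismatch entirely into heralded failure, and we have found the exact cost. The cost is moderate for detunings of a few linewidths. At half the free spectral range of the MRRs in Ref. [5], about 143 GHz, Eq. (8) allows only $P\approx7\times10^{-4}$. Doing better at vanishing error requires resources outside our model, such as ancillary photons, modulators, or circuits reconfigured between the two detections.

The analysis assumes pure photons and omits multiphoton emission. Uniform spectrometer loss lowers $P$ but leaves $F$ unchanged, so the practical benefit depends on building low-loss spectrometers that resolve the cavity line. The exact optimum for general spectra at finite jitter and finite error remains open. It lies between the constructions of Eqs. (7) and (9) and the bound of Eq. (10).

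---

# Supplementary Material

### Finite channel width

Let $z=v/u$ and $h_j(\omega)=[\Gamma_j/2-i(\omega-\omega_j)]^{-1}$, so that $\partial_\omega\ln\phi_j=ih_j$. Since $\mathrm{Re}(1/h_j)\ge\Gamma/2$, every value of $h_A$ and $h_B$ lies in the disc $|h-1/\Gamma|\le1/\Gamma$. The derivative of $\ln z$ with respect to any of $\omega_1,\omega_2,\omega_A,\omega_B$ is $i$ times a difference of two such values. Its modulus is therefore at most $2/\Gamma$.

We compute $K$ at the channel centres, each within $\delta/2$ of the true frequency. The true and assumed values of $z$ then differ by a factor $e^{a+ib}$ with $\sqrt{a^2+b^2}\le2\delta/\Gamma$. Calibration errors add $2(|\eta_A|+|\eta_B|)/\Gamma$ to this bound. The corrected state is proportional to $|00\rangle+e^{a+ib}|11\rangle$, and its infidelity is

$$\frac{\cosh a-\cos b}{2\cosh a}\le\frac{(1-\operatorname{sech}a)+(1-\cos b)}2\le\frac{a^2+b^2}4 .$$

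The operator $K$ leaves the modulus of one amplitude in Eq. (3) unchanged. The accepted probability density is thus at least $m^2(1+e^{-2|a|})/4\ge m^2(1-|a|)/2$. Integration gives Eq. (5). A bank of finite span lowers this bound on $P$ by at most the mean of the two spectral weights outside it.

For general spectra, compute $K$ from the channel averages of $\phi_A$ and $\phi_B$. On these piecewise-constant inputs Eq. (9) holds exactly. The averages converge to $\phi_j$ in $L^2$ as $\delta\to0$, the gate is a contraction, and $m$ and $M_\kappa$ are Lipschitz functions of $(u,v)$. Hence Eq. (9) is attained in the limit. The case $\kappa=1$ gives the lower bound in Eq. (8).

### Finite dispersion

Write $\zeta_j(s)=(2\pi)^{-1/2}\int\phi_j(\omega)e^{-i\omega s}d\omega$. The spectral phase $e^{iD\omega^2/2}$ transforms this profile into

$$D^{-1/2}e^{i\pi/4-is^2/2D}\,\phi_j^D(s/D),\qquad \phi_j^D(y)=\int\frac{ds}{\sqrt{2\pi}}\,e^{iys-is^2/2D}\zeta_j(s).$$

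The prefactor is common to both photons. Plancherel's theorem gives $\|\partial_y\phi_j^D\|=\tau_j$, and dominated convergence gives $\phi_j^D\to\phi_j$ in $L^2$. Advancing photon $B$ by $D\Omega$ replaces $\phi_B^D(s/D)$ by $e^{-i\Omega s}\phi_B^D(s/D+\Omega)$, up to a constant phase.

Let the recorded times be $t=s+n$, where $n=(n_1,n_2)$ is the jitter, and set $y=t/D$. Form $u,v,m$ and $Y_D$ from $\phi_A^D(\cdot)$ and $\phi_B^D(\cdot+\Omega)$. Apply $K(y)$, rejecting if $m=0$, and remove the known phases $\Omega t_i$. The output is

$$\chi=\frac{m(y)}2\left[\frac{u(y-n/D)}{u(y)}e^{i\Omega n_2}|00\rangle+\frac{v(y-n/D)}{v(y)}e^{i\Omega n_1}|11\rangle\right].$$

Let $\chi_0$ be the same vector with both ratios replaced by one. Use the norm that integrates over $y$ and averages over $n$. Since $m\le|u|,|v|$,

$$\|\chi-\chi_0\|^2\le\frac{\sigma^2}{4D^2}\left(\|\nabla u\|^2+\|\nabla v\|^2\right)=\frac{\sigma^2(\tau_A^2+\tau_B^2)}{2D^2}.$$

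The vector $\chi_0$ has squared norm $Y_D/2$ and fidelity $(1+e^{-\Omega^2\sigma^2})/2$, which proves Eq. (7). For $\Omega=0$ it has unit fidelity, so $\epsilon$ is at most the squared sine of the angle between $\chi$ and $\chi_0$. That is at most $\|\chi-\chi_0\|^2/\|\chi_0\|^2$, which proves Eq. (6).

For $N$ photons, the normalised output amplitude is, up to a common phase,

$$\Theta(y)=T^{\otimes N}\frac1{\sqrt{N!}}\sum_{\pi\in S_N}\bigotimes_i\phi^D_{\pi(i)}(y_i)|\pi(i)\rangle .$$

The terms are orthogonal, so $\|\nabla\Theta\|^2=\sum_j\tau_j^2$. For fixed jitter $n$, the total variation distance is at most $\|\Theta(\cdot-n/D)-\Theta\|\le\|n\cdot\nabla\Theta\|/D$. Averaging over $n$ and applying Cauchy–Schwarz proves Eq. (11).

### Lorentzian integrals

The spectrum $p_j$ is the Cauchy law with complex parameter $\omega_j+i\Gamma_j/2$. A real Möbius map of positive determinant sends a Cauchy law to the Cauchy law whose parameter is the image of the original one [17]. The two parameters lie at hyperbolic distance $\ell$, given in Eq. (4), so such a map sends them to $i$ and $ie^\ell$. Both $Y$ and $V$ are invariant under a common change of variable.

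In the new variable $x$, the ratio $p_A/p_B$ decreases with $|x|$. Hence $Y=2\Pr(|X_1|>e^\ell|X_2|)$ for independent standard Cauchy variables $X_1,X_2$. Each $\ln|X_i|$ has density $\operatorname{sech}(x)/\pi$, so their difference has density $2x/(\pi^2\sinh x)$. This proves Eq. (4), or equivalently

$$Y=\frac8{\pi^2}\sum_{k\ \mathrm{odd}}\frac{1+k\ell}{k^2}e^{-k\ell}.$$

Gauss's integral for the arithmetic–geometric mean gives

$$\sqrt V=\frac{e^{\ell/2}}\pi\int\frac{dx}{\sqrt{(x^2+1)(x^2+e^{2\ell})}}=\frac1{\mathrm{AGM}(1,\cosh(\ell/2))}.$$

The unresolved coherence is $|\langle\phi_A|\phi_B\rangle|^2=\operatorname{sech}^2(\ell/2)$. For Table I, $\ell=2.691$, $Y=0.2032$ and $V=0.458$. The tailored filters give $P=\frac12[1-\frac2\pi\arctan(|\Delta|/\Gamma)]^2$.

### Two-qubit inequalities

View an unnormalised two-qubit vector $\chi$ as a $2\times2$ matrix with singular values $\lambda_1\ge\lambda_2$. Define

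$$C(\chi)=2\lambda_1\lambda_2,\qquad E(\chi)=2\lambda_2^2,\qquad Q(\chi)=\|\chi\|^2-|\langle\Phi|\chi\rangle|^2 .$$

Since $|\mathrm{Tr}\,\chi|\le\lambda_1+\lambda_2$, we have $Q\ge(\lambda_1-\lambda_2)^2/2$. It follows that

$$\|\chi\|^2-2Q\le C,\qquad \|\chi\|^2-E\le2\|\chi\|\sqrt Q.\tag{A1}$$

For $1<\kappa<\infty$, $1\le\rho\le\kappa$ and $c=2\kappa/(\kappa-1)$, it also follows that

$$\|\chi\|^2-cQ\le\frac{(\kappa-\rho)\,C+\frac12(\rho^2-1)\,E}{\kappa-1}.\tag{A2}$$

Indeed, at the minimum value of $Q$ the right side exceeds the left by $(\lambda_1-\rho\lambda_2)^2/(\kappa-1)$.

The accepted branches of step 3 are described by product operators $K_i=L_i\otimes R_i$ with $\sum_iK_i^\dagger K_i\le I$. They obey the standard monotonicity relations (see Ref. [18] for $E$)

$$\sum_iC(K_i\chi)\le C(\chi),\qquad\sum_iE(K_i\chi)\le E(\chi).\tag{A3}$$

For the first, $C(K_i\chi)=|\det L_i\det R_i|\,C(\chi)$, and $|\det L_i\det R_i|=(\det K_i^\dagger K_i)^{1/4}\le\frac14\mathrm{Tr}\,K_i^\dagger K_i$. For the second, let $\chi_2$ be the smaller Schmidt term of $\chi$. The vector $K_i(\chi-\chi_2)$ is a product, so $\lambda_2(K_i\chi)\le\|K_i\chi_2\|$. Squaring and summing gives the claim.

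We also need a stability estimate. Write $\mathsf P(\psi)=\sum_i\|K_i\psi\|^2$ and $\mathsf Q(\psi)=\sum_iQ(K_i\psi)$. For any two unit vectors $\psi$ and $\xi$,

$$\mathsf P(\psi)\le E(\xi)+4\,\mathsf Q(\psi)^{1/4}+2\,\mathsf Q(\xi)^{1/4}.\tag{A4}$$

To prove it, let $\cos\theta=|\langle\psi|\xi\rangle|$ and let $\mu_i$ be the smallest singular value of $K_i$. By Eq. (A1),

$$\|K_i\psi\|^2-2Q(K_i\psi)\le|\det L_i\det R_i|=\mu_i\|K_i\| .$$

Choose $a,b\in\mathbb C$ with $\max(|a|,|b|)=1$ and $\langle\Phi|K_i(a\psi+b\xi)\rangle=0$. Since $\|a\psi+b\xi\|\ge\sin\theta$,

$$\mu_i\sin\theta\le\|K_i(a\psi+b\xi)\|\le\sqrt{Q(K_i\psi)}+\sqrt{Q(K_i\xi)} .$$

Combine these two inequalities and sum over $i$. Cauchy–Schwarz and $\sum_i\|K_i\|^2\le4$ give

$$[\mathsf P(\psi)-2\mathsf Q(\psi)]\sin\theta\le2\left[\sqrt{\mathsf Q(\psi)}+\sqrt{\mathsf Q(\xi)}\right].$$

Now set $X=\mathsf P(\psi)-2\sqrt{\mathsf Q(\psi)}-E(\xi)$. Equations (A1) and (A3) give $X\le E(\psi)-E(\xi)$. For a unit vector, $1-E$ is the length of a reduced Bloch vector, so contractivity of the trace distance gives $X\le2\sin\theta$. Also $X\le\mathsf P(\psi)-2\mathsf Q(\psi)$, because $\mathsf Q\le1$. If $X>0$, multiplying these two bounds gives $X^2\le4[\sqrt{\mathsf Q(\psi)}+\sqrt{\mathsf Q(\xi)}]$. In either case $X\le2\mathsf Q(\psi)^{1/4}+2\mathsf Q(\xi)^{1/4}$, and Eq. (A4) follows.

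### Sum rules for passive circuits

We may assume that every output is monitored, including loss ports, since extra records can be ignored. Let $a_k(\omega),b_k(\omega)\in\mathbb C^2$ hold the transfer amplitudes from the rails of $A$ and $B$ to port $k$. Unitarity gives $\sum_ka_ka_k^\dagger=\sum_kb_kb_k^\dagger=I$. Let $\alpha_k(s)$ and $\beta_k(s)$ be the temporal profiles corresponding to $\phi_Aa_k$ and $\phi_Bb_k$.

Order the two clicks at random. Ports $k,l$ and true times $s=(s_1,s_2)$ leave the partners in

$$\Psi_{kl}(s)=\frac{\alpha_k(s_1)\otimes\beta_l(s_2)+\alpha_l(s_2)\otimes\beta_k(s_1)}{\sqrt8},$$

whose squared norm is the probability density of that event.

Take a real window $w$ with $\|w\|=1$ and unitary Fourier transform $\hat w$. For $x=(k,t,\nu)$, define

$$\alpha_x=\int\frac{ds}{\sqrt{2\pi}}\,w(s-t)e^{i\nu s}\alpha_k(s),$$

and define $\beta_x$ likewise. Plancherel's theorem in $t$ gives

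$$\sum_k\int dt\,\alpha_x\alpha_x^\dagger=q_A(\nu)I,\qquad\sum_k\int dt\,\beta_x\beta_x^\dagger=q_B(\nu)I,\qquad q_j=p_j*|\hat w|^2 .\tag{A5}$$

The right-hand sides do not depend on the circuit. This is where its time independence is used.

For $x=(k,t_1,\nu_1)$ and $y=(l,t_2,\nu_2)$, set $\Psi_{xy}=(\alpha_x\otimes\beta_y+\alpha_y\otimes\beta_x)/\sqrt8$. Plancherel's theorem in $\nu$ gives

$$\int d^2\nu\,\Psi_{xy}\Psi_{xy}^\dagger=\int d^2s\,w(s_1-t_1)^2w(s_2-t_2)^2\,\Psi_{kl}(s)\Psi_{kl}(s)^\dagger.\tag{A6}$$

Fix $\nu_1,\nu_2$, and let $\sum'$ denote summation over $k,l$ and integration over $t_1,t_2$. With $M,m$ now formed from $q_A,q_B$, we claim

$${\sum}'E(\Psi_{xy})\le\tfrac12m^2,\qquad{\sum}'C(\Psi_{xy})\le\tfrac12Mm.\tag{A7}$$

The first bound uses a projection argument that appears for identical photons in Ref. [16]. Choose a unit vector $e_x\perp\beta_x$ and project the second partner onto it. This removes one term of $\Psi_{xy}$, so

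$$E(\Psi_{xy})\le\tfrac14\|\alpha_x\|^2|\langle e_x|\beta_y\rangle|^2 .$$

Summing first over $y$ and then over $x$ with Eq. (A5) gives $\frac12q_A(\nu_1)q_B(\nu_2)$. Projecting the first partner orthogonally to $\alpha_x$ instead gives $\frac12q_B(\nu_1)q_A(\nu_2)$. The smaller of these is $m^2/2$.

For the second bound, $C(\Psi_{xy})=\frac14|\det[\alpha_x,\alpha_y]\det[\beta_x,\beta_y]|$. Equation (A5) gives $\sum'|\det[\alpha_x,\alpha_y]|^2=2q_A(\nu_1)q_A(\nu_2)$, and similarly for $\beta$. Cauchy–Schwarz completes the proof.

### The fidelity–probability bound

Choose $w^2$ to be the jitter density. Then $|\hat w|^2$ is Gaussian with standard deviation $1/(2\sigma)$, and Eq. (A6) is exactly the unnormalised state for the record $(k,l,t_1,t_2)$. Thus

$$P(1-c\epsilon)=\int d^2\nu\,{\sum}'\sum_i\left[\|K_i\Psi_{xy}\|^2-c\,Q(K_i\Psi_{xy})\right],$$

where the $K_i$ depend on the record. Apply Eq. (A2) with $\rho=\min(M/m,\kappa)$, taking $\rho=\kappa$ when $m=0$. Equations (A3) and (A7) then give

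$$P(1-c\epsilon)\le\int d^2\nu\,\frac{2(\kappa-\rho)Mm+(\rho^2-1)m^2}{4(\kappa-1)} .$$

At each point either $\rho=\kappa$ or $M=\rho m$. In both cases the integrand equals $(M_\kappa^2+m^2)/4-c(M_\kappa-m)^2/8$, and it is positive wherever $m>0$. This is Eq. (10).

For $\kappa=\infty$, use the first inequality of Eq. (A1) in place of Eq. (A2). A protocol without timing is admissible for every finite $\sigma$, so that case follows from $q_j\to p_j$ in $L^1$ as $\sigma\to\infty$.

### The limit of vanishing error

We now prove the upper bound in Eq. (8), for which it suffices to treat finite $\sigma$. The idea is that a nearly perfect correction must work for all true times within a long window, and a long window resolves frequency.

Fix a protocol with infidelity at most $\epsilon$. Take $w=W^{-1/2}$ on $[-W/2,W/2]$ and zero elsewhere. Introduce the following random variables.

1. Draw $(k,l,s)$ with density $\|\Psi_{kl}(s)\|^2$, and let $\psi$ be the normalised state.
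2. Draw the record $t$ with the two-dimensional jitter density $G(t-s)$. Write $\mathsf P_t,\mathsf Q_t$ for the functionals of the operation chosen from $(k,l,t)$.
3. Independently of the jitter, draw $r$ uniformly from the square of side $W$ centred on $s$.
4. Given $(k,l,r)$, draw $s'$ independently from the conditional law of $s$. Let $\psi'$ be its normalised state.
5. Given $(k,l,r)$, independently draw $\nu$ with density proportional to $\|\Psi_{xy}\|^2$, where $x=(k,r_1,\nu_1)$ and $y=(l,r_2,\nu_2)$. Let $\xi$ be the normalised $\Psi_{xy}$.

By construction, $\mathbb E\,\mathsf P_t(\psi)=P$ and $\mathbb E\,\mathsf Q_t(\psi)\le\epsilon$.

The trace of Eq. (A6) shows that $(k,l,r,\nu)$ has density $\|\Psi_{xy}\|^2$. Equation (A7) therefore gives

$$\mathbb E\,E(\xi)\le\tfrac12Y[q_A,q_B].$$

Equation (A6) also shows that $\xi\xi^\dagger$ and $\psi'\psi'^\dagger$ have the same mean given $(k,l,r)$. Both are conditionally independent of $t$, and $\mathsf Q_t$ is a quadratic form. Hence $\mathbb E\,\mathsf Q_t(\xi)=\mathbb E\,\mathsf Q_t(\psi')$.

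The event $\|t-s\|_\infty>W$ has probability at most $2e^{-W^2/2\sigma^2}$. Outside this event $\|t-s'\|_\infty\le2W$, so $G(t-s)\le e^{4W^2/\sigma^2}G(t-s')$. Given $(k,l,s,s')$, the record has density $G(t-s)$. Moreover, $(k,l,s')$ has the same law as $(k,l,s)$. It follows that

$$\mathbb E\,\mathsf Q_t(\psi')\le e^{4W^2/\sigma^2}\epsilon+2e^{-W^2/2\sigma^2}.$$

Averaging Eq. (A4) and applying Jensen's inequality gives

$$P\le\tfrac12Y[q_A,q_B]+4\epsilon^{1/4}+2\left(e^{4W^2/\sigma^2}\epsilon+2e^{-W^2/2\sigma^2}\right)^{1/4}.$$

The right side is independent of the protocol. First let $\epsilon\to0$, and then let $W\to\infty$. The function $|\hat w|^2$ is a Fejér kernel, so $q_j\to p_j$ in $L^1$ and $Y[q_A,q_B]\to Y[p_A,p_B]$. Together with the channel-bank construction, this proves Eq. (8).

### Comparison with time-resolved detection

Consider the plain type-II circuit with equal linewidths, $\Delta\ne0$ and $\sigma>0$. Up to a local phase, each successful record leaves the state

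$$\varrho=\gamma|\Phi\rangle\langle\Phi|+\tfrac12(1-\gamma)\left(|00\rangle\langle00|+|11\rangle\langle11|\right).$$

Here $\gamma$ is the modulus of the conditional mean of $e^{i\Delta(s_1-s_2)}$. The true times have a conditional density, so $\gamma<1$.

Local filtering cannot improve such a state [19]. Explicitly, for $K=L\otimes R$, Eq. (A1) bounds the accepted weight minus twice the error weight by $\gamma|\det L\det R|$. The accepted weight is at least $|\det L\det R|$, because $\varrho$ is a mixture of Bell states. The infidelity is therefore at least $(1-\gamma)/2$. Failure records leave product states, whose infidelity is at least $1/2$. Markov's inequality now gives

$$P\le\Pr(\gamma>1-2\sqrt\epsilon)+\sqrt\epsilon ,$$

which tends to zero with $\epsilon$.

Summed over the successful patterns, the recorded time difference has a two-sided exponential density convolved with the jitter. Its peak is $\frac\Gamma2e^{\Gamma^2\sigma^2}\mathrm{erfc}(\Gamma\sigma)$. The 109 ps two-channel full width at half maximum in Ref. [5] corresponds to $\sigma=32.7$ ps, giving a peak of $5.9\ \mathrm{ns}^{-1}$. A window of total width 20 ps thus keeps at most 12% of these events, so $P\le0.06$.

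Finally, take Gaussian photons with a common temporal intensity of variance $\tau^2$ and a common phase profile apart from their carriers. Any common chirp can be removed passively up to a relative delay, so we take the photons to be transform limited. Given the record, each true time has variance $\sigma^2\tau^2/(\sigma^2+\tau^2)$. Phase feed-forward therefore achieves $P=1/2$ with

$$2F-1=\exp\left(-\frac{\Delta^2\sigma^2\tau^2}{\sigma^2+\tau^2}\right).$$

The blurred spectra $q_j$ have variance $1/(4\tau^2)+1/(4\sigma^2)$, so this value equals $(\int\sqrt{q_Aq_B})^2$. It saturates Eq. (10) at $\kappa=\infty$.
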